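# Syzygies of (1,d)-polarized Abelian Surfaces and the Diagonal Ideal

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

This paper concerns the syzygies of a complex abelian surface $A$ embedded in $\mathbb P^{d-1}$ by a line bundle $L$ of type $(1,d)$. Gross and Popescu [GP] proved that the ideal of a general such surface is generated by quadrics when $d\ge10$. They conjectured that its resolution stays linear almost up to the middle, namely that property $N_{[d/2]-4}$ holds. The positivity methods developed since then ([KL], [It], [Ro]) give $N_p$ for $d>(p+2)^2$, and so reach about $\sqrt d$ steps into a resolution of length $d-2$.

In the smallest cases the middle of the resolution is known to have a striking structure. Put $V=H^0(L)$. For $d=5$, the Horrocks–Mumford bundle is built from the splitting of $\wedge^2V$ into two copies of a Heisenberg representation [HM]. For $d=7$, Manolache and Schreyer [MS] found a twisted cubic in the syzygies, and used it to describe the moduli space. We show that for every odd $d$ the middle of the resolution is governed by a single universal object, the ideal

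$$J_n=\bigcap_{i<j}(x_i-x_j,\ y_i-y_j)\subset\mathbb C[x_1,y_1,\dots,x_n,y_n].$$

By theorems of Haiman [Ha1], [Ha2], $J_n$ is generated by alternating polynomials, and the bigraded Hilbert series of its space of minimal generators is the $q,t$-Catalan number. This space has dimension $\mathrm{Cat}_n=\frac1{n+1}\binom{2n}n$.

Let $\mathcal J$ and $\hat{\mathcal J}$ be the ideal sheaves of the big diagonals of $A^n$ and $\hat A^n$, where $\hat A=\mathrm{Pic}^0A$. Our main result is that, in degree $2n+1$, the Fourier–Mukai transform exchanges them.

**Theorem A.** *Let $(A,L)$ be general of type $(1,2n+1)$, $n\ge2$. The derived dual of the Fourier–Mukai transform of $\mathcal J\otimes L^{\boxtimes n}$ is $\hat{\mathcal J}\otimes\mathcal N$, where $\mathcal N$ is a vector bundle of rank $2n+1$. For all $i$ there are isomorphisms*

$$H^i(A^n,\mathcal J\otimes L^{\boxtimes n})\cong W\otimes\mathrm{Tor}_i(J_n,\mathbb C)^*,$$

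*equivariant for $S_n$ and for the theta group of $L$. Here $W$ is the irreducible representation of weight $n$ of the theta group.*

There is a similar statement for $d=2n+2$ (Theorem 5.2). To state the consequences for syzygies, let $K_{p,q}(\alpha)$, for $\alpha\in\hat A$, be the Koszul cohomology of the $\mathrm{Sym}\,V$-module $\bigoplus_kH^0(\alpha\otimes L^k)$. Let $b_{p,q}(\alpha)$ be its dimension.

**Theorem B.** *Let $(A,L)$ be general of type $(1,d)$, $d\ge5$, and put $n=[(d-1)/2]$.*

*a) For every $\alpha\ne0$, $K_{p,2}(\alpha)=0$ for $p\le n-2$ and $K_{p,1}(\alpha)=0$ for $p\ge d-1-n$. If $d$ is odd, the only non-zero Betti numbers are*

$$b_{p,1}(\alpha)=b_{d-3-p,2}(\alpha)=d\left[\tbinom{d-3}p-\tbinom{d-3}{p-1}\right],\qquad 0\le p\le n-1.$$

*b) If $d$ is odd, then $\wedge^nV\cong W\otimes \mathrm{Tor}_0(J_n,\mathbb C)^*$, $K_{n-1,1}(0)=0$, and*

$$K_{n-2,2}(0)\cong W\otimes\mathrm{Hom}_{S_{n-1}}(\mathrm{Tor}_1(J_n,\mathbb C),\mathrm{sgn}).$$

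*This group has dimension $d(\mathrm{Cat}_n-\mathrm{Cat}_{n-1})$.*

So every non-trivial twist has a linear resolution beyond the range proposed in [GP], and for odd $d$ the middle syzygies of $A$ itself are syzygies of Haiman's ideal. We do not decide the conjecture of [GP], which concerns $\alpha=0$ and smaller $p$. Nor is part a) evidence for it, since part b) shows that the Betti numbers jump at $\alpha=0$.

Both theorems rest on a vanishing theorem for all $n<d/2$. For $\alpha\in\hat A^n$ put $L_\alpha=\boxtimes_j(L\otimes\alpha_j)$ and

$$V^i=\{\alpha\in\hat A^n\mid H^j(\mathcal J\otimes L_\alpha)\ne0\text{ for some }j\ge i\}.$$

**Theorem C.** *If $(A,L)$ is general of type $(1,d)$ and $d>2n$, then $\mathrm{codim}\,V^i\ge2i$ for all $i$, and $\chi(\mathcal J\otimes L_\alpha)=d(d-2n)^{n-1}$.*

The method is as follows. After preliminaries in §1, we specialize in §2 to a quotient of a product $E\times F$ of elliptic curves, and push $\mathcal J$ down to $E^n$. In §3 we let $F$ become a Tate curve, which is a form of the degeneration to translation scrolls used in [GP]. The limit is a vector bundle attached to an elliptic Shi arrangement, and a depth argument reduces its identification to the case of three points. Theorem C follows in §4. In §5 we compute the Chern character of the transform, and find that for $d=2n+1$ and $d=2n+2$ Bogomolov's inequality allows only the singularities forced by symmetry. The syzygies are deduced in §6.

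The link between the Shi arrangement and diagonal harmonics is due to Armstrong [Ar]. Filtrations of $J_n$ or of the diagonal coinvariants, related to the limit in §3, appear in [CO], [Ki] and [Tu]; we do not use those results. Haiman's theorems are needed only in Theorem B b).

## §1. Generalities.

"General" refers to a non-empty Zariski open subset of the irreducible moduli space of $(1,d)$-polarized abelian surfaces. Such a condition may be checked at a point with values in any extension of $\mathbb C$. Throughout, $n\ge2$ and $s=d-2n\ge1$.

**§1.1. Koszul cohomology.** Assume $L$ globally generated, and let $M=\ker(V\otimes\mathcal O_A\to L)$. The standard description of Koszul cohomology gives

$$K_{p,2}(\alpha)=H^1(\wedge^{p+1}M\otimes L\otimes\alpha),\qquad K_{p,1}(\alpha)=\frac{H^0(\wedge^pM\otimes L\otimes\alpha)}{\wedge^{p+1}V\otimes H^0(\alpha)}.\tag{1.1}$$

As in [Gr], these groups can be computed on $A^n$:

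$$H^i(\wedge^{n-1}M\otimes L\otimes\alpha)=H^i(\mathcal J\otimes L_{(0,\dots,0,\alpha)})^{\mathrm{sgn}},\tag{1.2}$$

where the right side is the alternating part for $S_{n-1}$. Indeed, let $\mathcal I$ be the ideal of the union of the diagonals $\Delta_{1n},\dots,\Delta_{n-1,n}$. By the Künneth formula, the derived direct image of $\mathcal I\otimes L_{(0,\dots,0,\alpha)}$ on the last factor is $M^{\otimes(n-1)}\otimes L\otimes\alpha$. Alternating local sections vanish on the remaining diagonals, so the sheaves built from $\mathcal I$ and $\mathcal J$ have the same alternating part on $A^n/S_{n-1}$.

With $\mathcal P$ the Poincaré bundle on $A^n\times\hat A^n$, we put

$$\mathcal G=R\mathcal Hom\big(Rp_{2*}(p_1^*(\mathcal J\otimes L^{\boxtimes n})\otimes\mathcal P),\ \mathcal O_{\hat A^n}\big).$$

This complex is $S_n$-equivariant, and by base change

$$H^i(\mathcal J\otimes L_\alpha)=\mathrm{Tor}_i(\mathcal G,k(\alpha))^*.\tag{1.3}$$

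**§1.2. Polydiagonals.** Let $\pi$ be a partition of $\{1,\dots,n\}$. We write $i\sim j$ if $i,j$ lie in one block, $\pi'\le\pi$ if $\pi'$ refines $\pi$, and $\pi\wedge\pi'$ for the coarsest common refinement. For an abelian variety $X$, let $X_\pi\subset X^n$ be the locus where $x_i=x_j$ whenever $i\sim j$.

**Lemma 1.1.** *There are integers $m_k$, independent of $A$ and $n$, such that*
$$\mathrm{ch}(\mathcal J)=\sum_\pi\Big(\prod_{b\in\pi}m_{|b|}\Big)[A_\pi].$$

*Proof:* We imitate the Mayer expansion of statistical mechanics. For a graph $g$ on $\{1,\dots,n\}$, let $\mathcal J_g$ be the ideal of the union of the diagonals indexed by its edges. The inclusions among the $\mathcal J_{g'}$, $g'\subseteq g$, form a cube. Let $\mathcal C_g$ be its total complex, with $\mathcal J_g$ in degree $0$. By Möbius inversion, $[\mathcal J]=\sum_g[\mathcal C_g]$. Also $\mathcal C_g$ is the exterior product of the complexes of the components of $g$.

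If $ij$ is an edge, then off $\Delta_{ij}$ all the maps in the corresponding direction of the cube are identities. So for $g$ connected, the cohomology sheaves of $\mathcal C_g$ are supported on the small diagonal. They are equivariant under translation by it, hence filtered by copies of its structure sheaf. The number of copies can be computed in formal coordinates, so it does not depend on $A$. Finally $\mathrm{ch}(\mathcal O_{A_\pi})=[A_\pi]$, as the normal bundle is trivial. •

We will use one numerical fact repeatedly. Let $E$ be an elliptic curve. The divisor classes on $E^r$ that we meet correspond to quadratic forms in $v_1,\dots,v_r$, a translate of $\{x_i=x_j\}$ giving $(v_i-v_j)^2$. Positive definite forms are ample, and $\chi$ is the determinant.

Take an exterior product of line bundles of degree $d$ on $E^n$, and subtract $e$ translates of $\{x_i=x_j\}$ for each pair $i\not\sim j$. If $\pi$ has blocks of sizes $k_1,\dots,k_r$, the restriction to $E_\pi$ has the form

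$$(d-en)\sum k_bv_b^2+e\Big(\sum k_bv_b\Big)^2,\quad\text{of determinant}\quad d(d-en)^{r-1}\prod k_b.\tag{1.4}$$

It is ample if $d>en$.

## §2. Surfaces isogenous to a product.

Let $E,F$ be elliptic curves, with points $\tau,\zeta$ of exact order $d$. Let $\Gamma\subset E\times F$ be generated by $(\tau,\zeta)$, and put $A=(E\times F)/\Gamma$. Being cyclic, $\Gamma$ is isotropic for the product polarization of type $(d,d)$, and $\Gamma^\perp/\Gamma\cong(\mathbb Z/d)^2$. So this polarization descends to one of type $(1,d)$.

The pull-back $\tilde{\mathcal J}$ of $\mathcal J$ to $E^n\times F^n$ is the ideal of the union of the subvarieties

$$H_{ij}^k\times\{y_i-y_j=k\zeta\},\qquad H_{ij}^k=\{x_i-x_j=k\tau\},\qquad i<j,\ k\in\mathbb Z/d.$$

The pull-back of $L_\alpha$ is $B\boxtimes C$, where $B$ on $E^n$ and $C$ on $F^n$ are exterior products of line bundles of degree $d$.

**Lemma 2.1.** *Let $I\subset\mathcal O_{F^n}[x_1,\dots,x_n]$ be the ideal of the big diagonal of $(\mathbb A^1\times F)^n$. If $d>n$, then $H^i(F^n,I\otimes C)=0$ for $i>0$.*

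*Proof:* Let $I_\pi$ be the ideal of the union of the diagonals with $i\sim j$. Put

$$Z_\pi=\sum_{i<j,\ i\not\sim j}\{y_i=y_j\},\qquad N_\pi=I_\pi(-Z_\pi).$$

If $\pi'\le\pi$ then $N_{\pi'}\subseteq N_\pi$, and the largest $N_\pi$ is $I$. Near a point of $F^n$ whose partition by equality of coordinates is $\rho$, we have $N_\pi=N_{\pi\wedge\rho}$.

It follows that $P_\pi=N_\pi/\sum_{\pi'<\pi}N_{\pi'}$ is supported on $F_\pi$. Moreover $P_\pi(Z_\pi)$ is equivariant under translation by $F_\pi$. So each homogeneous part of $P_\pi$ in the variables $x$ has a finite filtration with quotients $\mathcal O_{F_\pi}(-Z_\pi)$. By (1.4) with $e=1$, $P_\pi\otimes C$ has no higher cohomology.

List the partitions as $\pi_1,\pi_2,\dots$, each after its refinements. There are surjections

$$P_{\pi_l}\longrightarrow\sum_{h\le l}N_{\pi_h}\Big/\sum_{h<l}N_{\pi_h}.$$

At the generic point of $F_{\pi_l}$ this is an isomorphism, since there $N_{\pi_h}=N_{\pi_h\wedge\pi_l}$, and $\pi_h\wedge\pi_l<\pi_l$ for $h<l$. As $P_{\pi_l}$ has no other associated point, it is an isomorphism everywhere. Hence $I$ is filtered by the $P_\pi$. •

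**Corollary 2.2.** *Let $Q$ be the direct image of $\tilde{\mathcal J}\otimes C$ on $E^n$. Then*

$$H^i(E^n,Q\otimes B)=\bigoplus_\alpha H^i(A^n,\mathcal J\otimes L_\alpha),$$

*the sum being over the $d^n$ points $\alpha$ for which $L_\alpha$ pulls back to $B\boxtimes C$.*

*Proof:* It suffices to show that the higher direct images vanish at each $x\in E^n$. Translating by $\Gamma^n$, we may assume that $x_i-x_j\in\mathbb Z\tau$ implies $x_i=x_j$. Over a neighbourhood of $x$, $\tilde{\mathcal J}$ is then an étale pull-back of an exterior product of ideals as in Lemma 2.1, one for each group of equal coordinates. Apply the Künneth formula and flat base change. •

Put $\Omega=H^0(F^n,C)$, and let $U_{ij}^k\subset\Omega$ consist of the sections vanishing on $\{y_i-y_j=k\zeta\}$. Then

$$Q=\{f\in\Omega\otimes\mathcal O_{E^n}\mid f|_{H_{ij}^k}\text{ takes values in }U_{ij}^k\text{ for all }i,j,k\}.\tag{2.1}$$

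## §3. Degeneration to the Shi arrangement.

We first ask when a sheaf of the shape (2.1) commutes with specialization. For a system $U$ of subspaces $U_{ij}\subseteq\Omega$, $i<j$, put

$$D(U)=\ker\Big(\Omega[x_1,\dots,x_n]\to\bigoplus_{i<j}(\Omega/U_{ij})[x_1,\dots,x_n]/(x_i-x_j)\Big).$$

The *incidence numbers* of $U$ are the dimensions of the $U_{ij}$, of the $U_{ij}\cap U_{kl}$ for disjoint pairs, and of the intersection and the sum of $U_{ij},U_{jk},U_{ik}$ for each triple. Let $R=\mathbb C[[t]]$, with fraction field $K$. The second half of the next proof is the usual local Lefschetz argument of Grothendieck.

**Lemma 3.1.** *Let $U$ be a system of direct summands of a finite free $R$-module, with reduction $U'$. Suppose that $U_K$ and $U'$ have the same incidence numbers, and that $D(U')$ is free. Then $D(U)$ is free over $R[x]$ and $D(U)/tD(U)=D(U')$.*

*Proof:* The module $D=D(U)$ is reflexive, and $D/tD\subseteq D(U')$. Suppose $\mathfrak p\subset\mathbb C[x]$ is a minimal prime of the support of the quotient.

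First let $\mathfrak p$ have height at most $2$, and discard the hyperplanes not through it. There remain at most one hyperplane, or two from disjoint pairs, or the three from a triple. Ignoring the coordinates along their intersection, consider the cokernel of the map defining $D$ on either fibre.

- For one hyperplane it is zero.
- For two or three hyperplanes, in degree $0$ it is the cokernel of $\Omega\to\bigoplus\Omega/U_{ij}$.
- For three hyperplanes, in degree $1$ it is $\Omega/\sum U_{ij}$.

In all other degrees it vanishes. So its Hilbert function depends only on the incidence numbers, and the cokernel over $R$ is flat. The kernel then commutes with reduction, a contradiction.

Now let $\mathfrak p$ have height at least $3$, and localize at $\mathfrak m=(t,\mathfrak p)$. Since $D(U')$ is free, $H^1_{\mathfrak m}(D/tD)$ is the quotient in question and $H^2_{\mathfrak m}(D/tD)=0$. Since $D$ is reflexive, we get an exact sequence

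$$0\to H^1_{\mathfrak m}(D/tD)\to H^2_{\mathfrak m}(D)\xrightarrow{\ t\ }H^2_{\mathfrak m}(D)\to0.$$

Let $h\ge4$ be the height of $\mathfrak m$. On the punctured spectrum $D$ has projective dimension at most $h-3$. So $H^2_{\mathfrak m}(D)$ has finite length by local duality, and vanishes by Nakayama's lemma. This is again a contradiction.

Thus $D/tD=D(U')$. As $D$ is graded and $R$-flat, it is free. •

Keep $(E,\tau)$ over $\mathbb C$. Let $F=\mathbb G_m/q^{d\mathbb Z}$ be a Tate curve over $K$, with $\zeta=q$ and the valuation normalized by $v(q)=1$. We allow finite extensions of $K$. Every line bundle of degree $d$ on $F$ then has a basis of sections

$$\theta_m(u)=\sum_{\mu\equiv m\ (d)}q^{\mu(\mu-1)/2}(cu)^\mu,\qquad m\in\mathbb Z/d,$$

for some $c$ with $0\le v(c)<1$. The number $v(c)$ is determined by the bundle, and

$$\theta_m(qu)=(cu)^{-1}\theta_{m+1}(u).\tag{3.1}$$

Let $c_1,\dots,c_n$ correspond to the factors of $C$, and put $a_j=v(c_j)$. Number the factors so that $a_1\le\dots\le a_n$. The products of the theta functions span a lattice in $\Omega$, with coordinates $f_m$, $m\in(\mathbb Z/d)^n$.

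Suppressing the indices other than $i,j$, the equations of $U_{ij}^k$ are

$$\sum_{\mu+\nu=\sigma}q^{(\mu^2+\nu^2-\sigma)/2+k\mu}c_i^\mu c_j^\nu f_{\mu\nu}=0,\qquad\sigma\in\mathbb Z.$$

For fixed $\sigma$, the valuation of a coefficient is $\frac14(\mu-\nu+k+a_i-a_j)^2$ plus a constant. Put $\varepsilon=m_i-m_j+k\in\mathbb Z/d$. The leading terms of the equations are therefore

$$\begin{array}{lll}a_i<a_j:&f_m=0&\text{if }\varepsilon=0\text{ or }1;\\ a_i=a_j:&f_m=0&\text{if }\varepsilon=0,\\ &f_m+\overline{(c_j/c_i)}\,f_{m-e_i+e_j}=0&\text{if }\varepsilon=1.\end{array}\tag{3.2}$$

Here the bar is reduction modulo $t$. These are $2d^{n-1}$ independent equations, and $U_{ij}^k$ has codimension at most $2d^{n-1}$. So they define its limit.

Let $\mathcal Q$ be the sheaf on $E^n_R$ defined by (2.1) with respect to our lattice. Let $Q_0$ be the sheaf on $E^n$ defined by imposing (3.2) along each $H_{ij}^k$.

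**Proposition 3.2.** *$Q_0$ is locally free, and $\mathcal Q/t\mathcal Q=Q_0$.*

*Proof:* The question is local at a point $x\in E^n$. By (3.1), translation by $\Gamma^n$ only relabels the $f_m$. So we may assume that all the $H_{ij}^k$ through $x$ have $k=0$. In étale coordinates, $\mathcal Q$ is $D(U)$, where $U_{ij}=U_{ij}^0$ if $x_i=x_j$ and $U_{ij}=\Omega$ otherwise. Likewise $Q_0$ is $D(U')$, for the reduction $U'$.

Let $U''$ be the system which uses the first line of (3.2) for every pair with $x_i=x_j$. It consists of coordinate subspaces, so $D(U'')$ is a sum of principal ideals and is free.

We claim that $U'$ degenerates to $U''$. Each two-term equation of $U'$ links $m$ with the index $m'$ obtained by exchanging $m_i$ and $m_j$. As $n<d$, for each $S_n$-orbit of indices we can choose $d-1$ consecutive integers representing all its entries. Let $\tilde m$ be the resulting lift of $m$, and substitute $f_m=t^{\sum l\tilde m_l}g_m$. The two-term equation becomes

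$$g_m+t^{j-i}\,\overline{(c_j/c_i)}\,g_{m'}=0,$$

which tends to $g_m=0$. This proves the claim.

Next, $U_K$, $U'$ and $U''$ have the same incidence numbers. Disjoint pairs involve different tensor factors, so only triples with three equal coordinates need checking, and we may take $n=3$. There are $3d$ indices for which $m_1-m_2$, $m_2-m_3$ and $m_1-m_3$ all lie in $\{0,1\}$. There are

$$d^3-6d^2+12d-3d=d(d-3)^2$$

for which none does. So for $U''$ the sum has codimension $3d$ and the intersection has dimension $d(d-3)^2$.

For $U_K$, the intersection has dimension $d(d-3)^2$ by (1.4). The sum has codimension at least $3d$, as it lies in the kernel of the surjective restriction to the small diagonal of $F^3$. Both numbers can only grow under specialization, so they agree for all three systems.

Lemma 3.1, applied to the degeneration of $U'$ to $U''$, shows that $D(U')$ is free. Applied to $U$, it then gives the proposition. •

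Let $\pi$ be the partition given by equality of the $a_j$. Define a divisor on $E^n$ by

$$S=\sum_{a_i<a_j}\big(\{z_i-z_j=0\}+\{z_i-z_j=\tau\}\big),$$

and let $S_m$ be its pull-back under $z=x+m\tau$. The first line of (3.2) says that $f_m$ vanishes on $S_m$. If the $a_j$ are distinct, $S$ is the elliptic Shi arrangement and

$$Q_0=\bigoplus_m\mathcal O(-S_m).\tag{3.3}$$

**Proposition 3.3.** *If the $a_j$ take $r$ distinct values, then $H^i(E^n,Q_0\otimes B)=0$ for all $i>n-r$ and all $B$.*

*Proof:* The quotient $E^n/E_\pi$ has dimension $n-r$, and $Q_0$ is locally free. So it suffices to show that $Q_0\otimes B$ has no higher cohomology on each coset $\Phi$ of $E_\pi$.

Let $Q'$ be defined by those equations (3.2) with $a_i=a_j$. Let $\mathcal A\subset\prod_m\mathcal O$ be the algebra of tuples $(g_m)$ such that $g_m=g_{m'}$ on $H_{ij}^k$ whenever a two-term equation links $m$ and $m'$ there. Then $Q'$ is an $\mathcal A$-module, and both are pulled back from $E^n/E_\pi$.

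The divisor $S$ is pulled back from $\prod_{b\in\pi}\mathrm{Sym}^{|b|}E$. Along a hypersurface linking $m$ and $m'$, the points $x+m\tau$ and $x+m'\tau$ have the same image in this product. So pulling back local equations gives equations $g_m$ of the $S_m$ with $(g_m)\in\mathcal A$, well defined up to a unit of $\mathcal A$. No $S_m$ contains a hypersurface used to define $Q'$, so multiplication by $(g_m)$ carries $Q'$ isomorphically onto $Q_0$. Thus

$$Q_0=Q'\otimes_{\mathcal A}\mathcal L,$$

where $\mathcal L$ is an invertible $\mathcal A$-module inducing $\mathcal O(-S_m)$ on the $m$-th factor.

On $\Phi$, $Q'$ is a constant module of finite length over a constant finite algebra. The simple modules of this algebra come from the projections to the factors. Hence $Q_0|_\Phi$ is filtered by line bundles $\mathcal O(-S_m)|_\Phi$. After tensoring with $B$, these are ample by (1.4) with $e=2$. •

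**Proposition 3.4.** *Let $1\le l\le n$. Take $c_1=\dots=c_l$, $a_l<\dots<a_n$, and $B=L_E^{\boxtimes n}$ with $L_E$ defined over $\mathbb C$. There is a corresponding $\alpha$ with $\alpha_1=\dots=\alpha_l$ such that the $S_l$-alternating part of $H^i(\mathcal J\otimes L_\alpha)$ vanishes for $i>0$. For $i=0$ it has the dimension of $H^0(E^n,B(-S))^{\mathrm{sgn}}$.*

*Proof:* Linearize $L_E$ for translation by $\tau$. Together with (3.1), this defines $\alpha$ by descent, and an action of $\Gamma^n\rtimes S_l$ on $\mathcal Q\otimes B$. The $\Gamma^n$-invariant local sections of $\bigoplus B(-S_m)$ are the tuples $f_m(x)=f(x+m\tau)$, with $f$ a section of $B(-S)$. For $i<j\le l$, the equations (3.2) become

$$f=0\ \text{ on } z_i=z_j,\qquad f+(ij)^*f=0\ \text{ on } z_i-z_j=\tau.$$

They hold automatically if $f$ is alternating. So the $\Gamma^n$-invariant, $S_l$-alternating part of $H^i(Q_0\otimes B)$ is $H^i(B(-S))^{\mathrm{sgn}}$. The quadratic form of $B(-S)$ is at least $s\sum v_i^2$, so $B(-S)$ is ample. We conclude by Proposition 3.2, semicontinuity and Corollary 2.2. •

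## §4. Generic vanishing.

*Proof of Theorem C:* By (3.3), (1.4) and Corollary 2.2, we have $d^n\chi(\mathcal J\otimes L_\alpha)=d^n\cdot ds^{n-1}$. This gives the Euler characteristic, for every $(A,L)$.

For the surface of §3, we claim that the image of $V^i$ in $\mathrm{Pic}^d(F)^n$ has dimension at most $n-i$. Otherwise it would project onto a product of $n-i+1$ of the factors. It would then contain a point at which the $a_j$ take $r\ge n-i+1$ values. Choose a point of $V^i$ above it. Its line bundle $B$ extends over $R$, so Propositions 3.2 and 3.3 and semicontinuity give vanishing in all degrees above $n-r$. Since $n-r<i$, this is a contradiction.

The claim is an open condition on $(E,\tau,F,\zeta)$, and these data form an irreducible family. So for general data it holds, and so does the claim with $E$ and $F$ exchanged. As $\hat A\to\hat E\times\hat F$ is finite, $\dim V^i\le2(n-i)$ for these surfaces. This inequality is open in moduli. •

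**Lemma 4.1.** *For any $(A,L)$ and any $\alpha$ with $\alpha_1=\alpha_2$, the part of $H^*(\mathcal J\otimes L_\alpha)$ invariant under $(12)$ has Euler characteristic*
$$\chi^+=\tfrac12\,ds^{n-2}(s-3).$$

*Proof:* Equivariant Euler characteristics are constant in families, so we may use Proposition 3.4 with $l=2$. The form of $B(-S)$ is $s\sum v_i^2+2(\sum v_i)^2+2(v_1-v_2)^2$, so $h^0(B(-S))=d(s+4)s^{n-2}$. By the holomorphic Lefschetz formula, the trace of $(12)$ is half the Euler characteristic on $\{z_1=z_2\}$. By (1.4) the trace is $ds^{n-2}$. The alternating part thus has dimension $\frac12ds^{n-2}(s+3)$. Subtract this from $ds^{n-1}$. •

Let $\ell\in H^2(\hat A,\mathbb Q)$ be the class with $\phi_L^*\ell=c_1(L)$, so that $\ell^2=2/d$. Let $\ell_i$ and $\ell_{ij}$ be its pull-backs to $\hat A^n$ by $\alpha_i$ and $\alpha_i-\alpha_j$. Slopes and degrees are taken with respect to $h=\sum\ell_i$. The passage from codimension to depth in the next proof is as in [PP].

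**Proposition 4.2.** *For general $(A,L)$, $\mathcal G$ is a slope semistable torsion-free sheaf of rank $ds^{n-1}$. It has depth at least $2$ at all points of codimension at least $3$.*

*Proof:* By Theorem C and (1.3), at a point of codimension $c$ we can represent $\mathcal G$ by free modules in homological degrees $0,\dots,[c/2]$. By induction on $c$ and the Peskine–Szpiro acyclicity lemma, this complex is a resolution. So $\mathcal G$ is a sheaf of depth at least $c-[c/2]$. Everything but semistability follows.

Where the bounds of Theorem C hold, the sheaves $\mathcal G$ form a flat family, and semistability is open. So it suffices to treat $A=(E\times F)/\Gamma$ with general data. Let $\nu:\hat A^n\to\hat E^n\times\hat F^n$ be the dual isogeny. The class $h$ is proportional to the pull-back of a product polarization. For $\mathcal S\subseteq\mathcal G$, the sheaf $\nu^*\nu_*\mathcal S$ is a sum of translates of $\mathcal S$. So it suffices to show that $\nu_*\mathcal G$ is semistable.

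For this it is enough that its restrictions to general fibres of the two projections be semistable, since the slope is a positive combination of the two restricted slopes. The restriction to a fibre $\hat E^n$ is dual to the Fourier–Mukai transform of $Q\otimes B$. For the Tate curve and distinct $a_j$, this transform specializes to the sum of the transforms of the ample line bundles $B(-S_m)$. After pull-back by an isogeny, that is a sum of numerically equivalent line bundles [Mu], so it is semistable. We conclude by openness and by symmetry in $E$ and $F$. •

## §5. The Fourier–Mukai transform of the diagonal ideal.

For a sheaf of positive rank write $\mathrm{ch}=\mathrm{rk}\cdot\exp(\lambda_1+\lambda_2+\cdots)$, with $\lambda_i\in H^{2i}$. Bogomolov's inequality says that $\lambda_2\cdot h^{2n-2}\le0$ for a semistable sheaf. Let $\hat\Delta_{ij}$ be the diagonals of $\hat A^n$.

**Proposition 5.1.** $\lambda_2(\mathcal G)=-s^{-2}\sum_{i<j}[\hat\Delta_{ij}]$.

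*Proof:* Lemma 1.1 and Theorem C give

$$\sum_\pi\prod_{b\in\pi}\big(m_{|b|}|b|^2d\big)=d(d-2n)^{n-1}$$

for all $d>2n$, hence identically in $d$. The linear term gives $m_kk^2=(-2k)^{k-1}$. Put $w_\pi=\prod_{b\in\pi}d(-2|b|)^{|b|-1}$. Write $\mathbb E$ for the average over partitions with the signed weights $w_\pi/(ds^{n-1})$.

The dual of the transform of $L^k$ has Chern character $k^2d\,e^{\ell/k}$. Let $X_{ij}(\pi)$ be $1/k$ if $i,j$ lie in a block of size $k$, and $0$ otherwise. On such a block we have

$$\tfrac1k\big(\textstyle\sum\alpha_i\big)^*\ell=\sum\ell_i-\tfrac1k\sum_{i<j}\ell_{ij}.$$

So Lemma 1.1 gives

$$\mathrm{ch}(\mathcal G)=ds^{n-1}\,\mathbb E\exp\Big(h-\sum_{i<j}X_{ij}\ell_{ij}\Big),\qquad\lambda_2(\mathcal G)=\tfrac12\mathrm{Var}\Big(\sum_{i<j}X_{ij}\ell_{ij}\Big).$$

Let $T=\sum_{k\ge1}(-2k)^{k-1}x^k/k!$, so that $x=Te^{2T}$. If $f(T)=\sum\varphi(k)(-2k)^{k-1}x^k/k!$, then Lagrange inversion gives

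$$\sum_\pi w_\pi\sum_{b\in\pi}\varphi(|b|)=n!\,[x^n]\,d\,f(T)e^{dT}=n!\,d\,[T^n]\,f(T)(1+2T)e^{sT}.$$

Since $x\,dT/dx=T/(1+2T)$, the function $\varphi=1/k$ corresponds to $f=T+T^2$. Summing over ordered tuples of distinct indices, we obtain the following.

| $\varphi(k)$ | $f(T)$ | consequence |
|---|---|---|
| $k-1$ | $-2T^2/(1+2T)$ | $\mathbb EX_{12}=-2/s$ |
| $(k-1)/k$ | $-T^2$ | $\mathbb EX_{12}^2=(4-d)/s^2$ |
| $(k-1)(k-2)/k$ | $4T^3/(1+2T)$ | $\mathbb EX_{12}X_{13}=4/s^2$ |

So $\mathrm{Var}\,X_{12}=-d/s^2$, and $X_{12},X_{13}$ are uncorrelated.

The number of blocks of $\pi$ is $n-2\sum_{i<j}X_{ij}$. Its variance is

$$\Big(d\frac{\partial}{\partial d}\Big)^2\log\big(d(d-2n)^{n-1}\big)=-\frac{2n(n-1)d}{s^2}=4\binom n2\mathrm{Var}\,X_{12}.$$

Hence $X_{12},X_{34}$ are uncorrelated as well. Finally, $\ell_{ij}^2=\frac2d[\hat\Delta_{ij}]$. •

**Theorem 5.2.** *Let $(A,L)$ be general, with $d=2n+1$ or $d=2n+2$. Then $\mathcal N=\mathcal G^{**}$ is a vector bundle, and*

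$$\mathcal G=\ker\Big(\mathcal N\to\bigoplus_{i<j}(\mathcal N|_{\hat\Delta_{ij}})^+\Big),$$

*where $+$ denotes the $(ij)$-invariant summand. This summand has rank $ds^{n-3}$.*

*Proof:* Put $\mathcal T=\mathcal N/\mathcal G$. By Proposition 4.2, all its associated points have codimension $2$. Let $[\mathcal T]$ be its cycle. Then

$$\lambda_2(\mathcal N)=\lambda_2(\mathcal G)+\frac{[\mathcal T]}{ds^{n-1}}.$$

Bogomolov's inequality for $\mathcal N$ and Proposition 5.1 give

$$\deg[\mathcal T]\le ds^{n-3}\sum_{i<j}\deg\hat\Delta_{ij}.\tag{5.1}$$

Let $\eta$ be the generic point of $\hat\Delta_{ij}$, with maximal ideal $\mathfrak m$. The module $\mathcal N_\eta$ is free, so $\mathrm{Tor}_l(\mathcal G,k(\eta))=0$ for $l\ge2$, and

$$\mathrm{Tor}_1(\mathcal G,k(\eta))=\mathrm{soc}(\mathcal T_\eta)\otimes\wedge^2(\mathfrak m/\mathfrak m^2).$$

The transposition acts trivially on the last factor. For $s=1$ and $s=2$, Lemma 4.1 reads $\chi^+=-ds^{n-3}$. By (1.3) we get

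$$\mathrm{length}\,\mathcal T_\eta\ \ge\ \dim\mathrm{soc}(\mathcal T_\eta)^+\ =\ ds^{n-3}+\dim(\mathcal G\otimes k(\eta))^+.\tag{5.2}$$

Together, (5.1) and (5.2) force equality in both. They also force $(\mathcal G\otimes k(\eta))^+=0$, and show that $\mathcal T$ has no other associated points.

In particular $\lambda_2(\mathcal N)\cdot h^{2n-2}=0$. On a complex projective manifold, a slope semistable reflexive sheaf with equality in Bogomolov's inequality is locally free ([Na], Theorem IV.4.1). So $\mathcal N$ is a vector bundle.

Equality in (5.2) says that $\mathcal T_\eta$ is a quotient of $(\mathcal N\otimes k(\eta))^+$. It is the whole of this space, because $(\mathcal G\otimes k(\eta))^+=0$. So $\mathcal G$ and the kernel in the statement agree in codimension $2$. Neither quotient of $\mathcal N$ has associated points of higher codimension, so they are equal. •

*Proof of Theorem A:* For $s=1$, the invariant summands have rank $d=\mathrm{rk}\,\mathcal N$. Hence $\mathcal G=\hat{\mathcal J}\otimes\mathcal N$, and $S_n$ acts trivially on the fibre of $\mathcal N$ at $0$.

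The theta group acts diagonally on $\mathcal J\otimes L^{\boxtimes n}$, with weight $n$, commuting with $S_n$. The underlying translations are $d$-torsion. They therefore lift to $\mathcal P$ after pull-back by multiplication by $d$ on $\hat A^n$, which is étale. So the theta group acts linearly on the completed stalks of $\mathcal G$ and $\mathcal N$ at $0$.

As the group is reductive, the completed stalk of $\mathcal N$ is equivariantly isomorphic to $W^*\otimes\hat{\mathcal O}_0$, where $W$ has weight $n$ and dimension $d$. Since $\gcd(n,d)=1$, $W$ is the irreducible representation of that weight. In exponential coordinates $\hat{\mathcal J}$ is generated by $J_n$, and (1.3) finishes the proof. •

## §6. Syzygies of abelian surfaces.

*Proof of Theorem B:* a) For $\alpha\ne0$, the point $(0,\dots,0,\alpha)$ has stabilizer $S_{n-1}$, and lies only on the $\hat\Delta_{ij}$ with $i,j<n$. Trivialize $\mathcal N$ equivariantly in exponential coordinates there. By Theorem 5.2, the completed stalk of $\mathcal G$, with its $S_{n-1}$-action, depends only on the representation of $S_{n-1}$ on the fibre of $\mathcal N$. That representation does not depend on $\alpha$.

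So by (1.2) and (1.3), the numbers $h^i(\wedge^{n-1}M\otimes L\otimes\alpha)$ are the same for all $\alpha\ne0$. Now apply Proposition 3.4 with $l=n-1$, after a diagonal translation making $\alpha_1=0$. With semicontinuity, it shows that these numbers vanish for $i>0$ when $A$ and $\alpha$ are general. By (1.1), $K_{n-2,2}(\alpha)=0$ for every $\alpha\ne0$.

Since $\alpha$ has no cohomology, the module $\bigoplus H^0(\alpha\otimes L^k)$ is Cohen–Macaulay, begins in degree $1$, and has regularity $2$. So only the rows $q=1,2$ occur, and duality gives

$$K_{p,q}(\alpha)^*=K_{d-3-p,\,3-q}(-\alpha).$$

Thus $K_{d-1-n,1}(\alpha)=0$. The first linear strand cannot resume once it stops, so $K_{p,1}(\alpha)=0$ for $p\ge d-1-n$. Dually, $K_{p,2}(\alpha)=0$ for $p\le n-2$.

The Hilbert function $dk^2$ gives

$$b_{p,1}(\alpha)-b_{p-1,2}(\alpha)=\chi(\wedge^pM\otimes L)=d\left[\tbinom{d-3}p-\tbinom{d-3}{p-1}\right].\tag{6.1}$$

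For odd $d$, one of the two terms on the left vanishes for each $p$, and the table follows.

b) By [Ha1], $J_n$ is generated by alternating polynomials. So by Theorem A every section of $\mathcal J\otimes L^{\boxtimes n}$ is alternating, that is,

$$H^0(\mathcal J\otimes L^{\boxtimes n})=\wedge^nV.$$

Theorem A, (1.1) and (1.2) now give the two isomorphisms and the vanishing of $K_{n-1,1}(0)$.

The group $H^2(\wedge^{n-1}M\otimes L)$ is dual to $H^0(\wedge^{n+1}M)=0$. By (6.1), $\chi(\wedge^{n-1}M\otimes L)=d\,\mathrm{Cat}_{n-1}$, while $h^0=\binom dn=d\,\mathrm{Cat}_n$. This gives the dimension. •

*Example 6.1.* The trivialization in the proof of Theorem A is unique up to a unit, by Schur's lemma. So the isomorphisms of that theorem are canonical up to a scalar. In particular $GL(H)$, where $H=H^1(\mathcal O_A)$, acts naturally on the multiplicity space of $W$ in $\wedge^nV$. Its character is the $q,t$-Catalan number. Omitting powers of $\det H$, the first cases are as follows.

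| $d$ | multiplicity space | middle syzygies |
|---|---|---|
| 5 | $H$ | $b_{0,2}=5$ |
| 7 | $S^3H\oplus\mathbb C$ | $b_{1,2}=21$ |
| 9 | $S^6H\oplus S^3H\oplus S^2H$ | $b_{2,2}=81$ |

The first two lines agree with the splitting used in [HM] and with the 21 cubics of [MS]. For $d=7$, the summand $S^3H$ attaches a twisted cubic to the surface.

The proofs above leave two natural points open.

**Questions.**

a) Do Theorems A and C hold for every $(1,d)$-polarized abelian surface of Picard number one?

b) Does the analogue of Theorem A hold for the powers $J_n^k$ when $d=2kn+1$?
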